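\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\qed\par\medskip}

\begin{document}

\title{A direct proof of compactness for solutions of bounded Morse index of an elliptic problem with a singular nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Esposito, Ghoussoub and Guo that, for $2\le N\le 7$, the solutions of Morse index at most one of the Dirichlet problem $-\Delta u=\frac{\lam f(x)}{(1-u)^2}$ on a bounded domain of $\R^N$ stay uniformly away from $1$. The proof compares a lower and an upper bound for a single weighted integral of the linearized potential. It needs no blow-up limit, Liouville theorem, Moser iteration or elliptic regularity. It applies to every Morse index $m$ and to a larger class of profiles $f$, and it gives the estimate $1-\max u\ge e^{-C(1+m)}$.
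\end{abstract}

\tableofcontents

\section{Introduction}

We consider the problem
$$
\left\{\begin{array}{ll}
-\Delta u=\dfrac{\lam f(x)}{(1-u)^2} & \hbox{in }\Omega,\\[2mm]
0<u<1 & \hbox{in }\Omega,\\
u=0 & \hbox{on }\partial\Omega,
\end{array}\right.\eqno{(S)_\lam}
$$
on a smooth bounded domain $\Omega\subset\R^N$, with $\lam>0$ and $0\le f\in C(\bar\Omega)$. In the theory of Micro-Electromechanical Systems (MEMS), $u$ is the deflection of a membrane with permittivity profile $f$, the parameter $\lam$ measures the applied voltage, and $u=1$ means contact with a fixed plate. There are no solutions when $\lam$ exceeds a finite pull-in value $\lam^*$; see \cite{GG,EGGbook}. To follow a branch of solutions, one has to know that contact does not occur along it.

\medskip\noindent Solutions are understood to belong to $C^2(\Omega)\cap C(\bar\Omega)$. We write $\mu_{1,\lam}(u)<\mu_{2,\lam}(u)\le\cdots$ for the Dirichlet eigenvalues of
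$$L_{u,\lam}=-\Delta-\frac{2\lam f(x)}{(1-u)^3},$$
listed with multiplicity. The number of negative ones is the Morse index $m(u)$. The main result of Esposito, Ghoussoub and Guo in \cite{EGG} is the following.

\medskip\noindent{\bf Theorem A (Theorem 1.3 in \cite{EGG}):} {\em Let $2\le N\le7$, and suppose that $f\in C(\bar\Omega)$ has the form
\begin{equation}\label{product}
f(x)=g(x)\prod_{i=1}^k|x-p_i|^{\alpha_i},\qquad p_i\in\Omega,\quad\alpha_i\ge0,\quad\inf_\Omega g>0.
\end{equation}
If $u_n$ solves $(S)_{\lam_n}$, with $\lam_n\to\lam\in[0,\lam^*]$ and $\mu_{2,\lam_n}(u_n)\ge0$, then $\sup_n\|u_n\|_\infty<1$. If also $\mu_{1,\lam_n}(u_n)<0$ for every $n$, then $\lam>0$.}

\medskip\noindent The original proof distinguishes three kinds of blow-up, according to the position of the maximum point relative to the zeros of $f$. It shows by a Moser-type iteration that the limit profiles are unstable, derives a global pointwise bound from a second blow-up, and ends with a uniqueness theorem for weak semi-stable solutions. Esposito \cite{E} extended the result to any bounded Morse index; see also \cite{EGGbook}. One can shorten the argument by using the nonexistence of entire solutions of finite Morse index, studied by Ma and Wei \cite{MW}, Du and Guo \cite{DG}, and D\'avila and Ye \cite{DY}. That route still requires the passage to a limit equation, and then a Liouville theorem based on testing stability with negative powers of the solution. For general nonlinearities we refer to \cite{BC} (singular case, stable solutions) and \cite{FZ,L} (regular case, bounded Morse index).

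\medskip\noindent Our purpose is to obtain Theorem A from an elementary estimate for a single solution.

\begin{thm}\label{main}
Let $2\le N\le7$, and let $0\le f\in C(\bar\Omega)$ satisfy
\begin{equation}\label{assf}
f>0\ \hbox{ on }\partial\Omega,\qquad\log f\in L^1(\Omega).
\end{equation}
There is $C=C(\Omega,f)$ such that, for all $\lam>0$, every solution $u$ of $(S)_\lam$ satisfies
\begin{equation}\label{estimate}
1-\|u\|_\infty\ge e^{-C(1+m(u))}.
\end{equation}
\end{thm}

\noindent Every profile of the form (\ref{product}) satisfies (\ref{assf}), whether or not $g$ is bounded above.

\medskip\noindent The idea is as follows. We rescale $1-u$ around its minimum point, as in \cite{EGG}, and obtain a function $U$ on a ball $B_{3R}$. The linearized operator becomes $-\Delta-2P$, with $P=\Delta U/U$. For the singular profile $|y|^{2/3}$ this potential equals $\frac23(N-\frac43)|y|^{-2}$. The spherical means of $\log U$ show that $P$ is always about that large on logarithmic average, while the Morse index limits the same average by half of the Hardy constant:
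$$\Big(\frac23\Big(N-\frac43\Big)-\delta\Big)\log R-C_\delta\ \le\ \frac1{|\partial B_1|}\int_{B_R}\frac{P}{|y|^{N-2}}\ \le\ \frac{(N-2)^2}{8}\log R+C(1+m(u))$$
for every small $\delta>0$. When $2\le N\le7$ these inequalities bound $R$. The mean value inequality turns the bound on $R$ into (\ref{estimate}).

\medskip\noindent The same comparison produces the critical power found in \cite{EGG},
$$\alpha_N=\frac{3N-14-4\sqrt6}{4+2\sqrt6},$$
which is negative exactly when $N\le7$. We record two by-products, neither of which is needed for Theorem \ref{main}. For semi-stable solutions, the first is what is shown in Section 3 of \cite{EGG}. The second contains, for $N\ge2$, the instability statement of Theorem 1.4 in \cite{EGG}; for results on infinite index see \cite{E,MW,DG,DY}.

\begin{thm}\label{ball}
Let $N\ge8$ and $\alpha>\alpha_N$. Let $\Omega$ be the unit ball, and let $f=|x|^\alpha g\in C(\bar\Omega)$, with $g$ between two positive constants. Then (\ref{estimate}) holds for all solutions that attain their maximum at the origin, and in particular for all radial solutions.
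\end{thm}

\begin{thm}\label{entire}
Let $N\ge2$, $\alpha\ge0$ and $\alpha>\alpha_N$. Every positive $C^2$ solution of $\Delta U=|y|^\alpha U^{-2}$ in $\R^N$ has infinite Morse index.
\end{thm}

\noindent Several of our tools have precedents. The equation for $\log U$, and the remark that spherical means and convexity force growth of order $|y|^{2/3}$, both appear in \cite{MW}. Deducing infinite index from a potential that exceeds the Hardy threshold is standard; see \cite{D,MW}, where the comparison comes from pointwise asymptotics. Integral bounds for a potential in terms of the index are due to Grigor'yan, Netrusov and Yau \cite{GNY}, and were applied to semilinear equations by Figalli and Zhang \cite{FZ}. Lemma \ref{index} is a weighted bound of this kind. Its proof combines the IMS localization formula \cite{CFKS} with two devices from the theory of minimal hypersurfaces, induction on the index \cite{CKM} and the stability radius \cite{S}. What we add is the sharp averaged lower bound of Lemma \ref{lower} and its direct comparison with Lemma \ref{index}. No result of the papers above is assumed in the proofs.

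\medskip\noindent Section 2 contains the complete proofs of Theorem \ref{main} and Theorem A. Theorem \ref{ball} is proved in Section 3, and Theorem \ref{entire} in the Appendix.

\section{Compactness for solutions of bounded Morse index}

Throughout, $N\ge2$, $B_r=B_r(0)$ and $\omega=|\partial B_1|$.

\subsection{The rescaled equation}

Fix $\alpha\ge0$ and $A>0$, and put $\beta=\frac{2+\alpha}3$. Only $\alpha=0$ is needed for Theorem \ref{main}. Let $R\ge1$, and let $U\in C^2(B_{3R})$ be a positive function such that
\begin{equation}\label{eqU}
\Delta U=\frac{F(y)}{U^2}\ \hbox{ in }B_{3R},\qquad U(0)=1,\qquad F\ge0.
\end{equation}
We assume that $P:=F/U^3$ is bounded in $B_{3R}$, and that
\begin{equation}\label{hyp}
P\le A\ \hbox{ in }B_1,\qquad\frac1{|B_R|}\int_{B_R}\log F\ge\alpha\log R-A.
\end{equation}
Writing $\bar P(r)$ for the mean of $P$ on $\partial B_r$, we set
$$H=\frac1\omega\int_{B_R}\frac{P}{|y|^{N-2}}\,dy=\int_0^Rr\bar P(r)\,dr.$$
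The lower bound for $H$ uses no spectral information.

\begin{lem}\label{lower}
If $0<\gamma<\beta(N-2+\beta)$, then $H\ge\gamma\log R-C$, where $C=C(N,\alpha,A,\gamma)$.
\end{lem}

\begin{pf}
Let $w(r)$ be the mean of $\log U$ on $\partial B_r$, so that $w(0)=0$. Let $M=w(\rho)$ be the maximum of $w$ on $[0,R]$. We bound $H$ from below in two ways, one useful when $M$ is large and the other when $M$ is small.

\medskip\noindent{\bf Step 1.} Average the identity $P=\Delta\log U+|\nabla\log U|^2$ over $\partial B_r$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{riccati}
\bar P\ge w''+\frac{N-1}r\,w'+(w')^2.
\end{equation}
In particular $(r^{N-1}w')'\le Ar^{N-1}$ on $(0,1)$, and so $w\le A$ on $[0,1]$. Multiply (\ref{riccati}) by $r$ and integrate over $(0,\rho)$:
$$H\ge\rho\,w'(\rho)+(N-2)M+\int_0^\rho r(w')^2\,dr.$$
The first term is nonnegative by the choice of $\rho$. For the last one we have
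$$\int_0^\rho r(w')^2\,dr\ge2\beta(M-A)-\beta^2\log R.$$
Indeed, if $\rho\le1$ the right side is nonpositive, and if $\rho>1$ we integrate $r(w')^2\ge2\beta w'-\beta^2/r$ over $(1,\rho)$. Hence
\begin{equation}\label{first}
H\ge(N-2+2\beta)M-\beta^2\log R-2\beta A.
\end{equation}

\noindent{\bf Step 2.} The mean of $\log U$ on $B_R$ is at most $M$. Jensen's inequality and (\ref{hyp}) therefore give
\begin{equation}\label{second}
H\ge\frac{R^2}N\,\frac1{|B_R|}\int_{B_R}P\ge\frac{R^2}N\exp\Big(\frac1{|B_R|}\int_{B_R}(\log F-3\log U)\Big)\ge\frac1N\,R^{3\beta}e^{-A-3M}.
\end{equation}
Thus $M\ge\beta\log R-\frac13\log H-C$. Inserting this in (\ref{first}), we find
$$H+\frac{N-2+2\beta}3\log H\ge\beta(N-2+\beta)\log R-C.$$
The lemma follows, because $\log H\le\delta H-\log\delta$ for every $\delta>0$.
\end{pf}

\subsection{The spectral bound}

Let
$$Q(\phi)=\int\big(|\nabla\phi|^2-2P\phi^2\big).$$
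For an open set $D\subset B_{3R}$, let $\ind(D)$ be the largest dimension of a space of Lipschitz functions, compactly supported in $D$, on which $Q$ is negative definite. It is finite because $P$ is bounded. If $D_1,D_2$ are disjoint open subsets of $D$, then $\ind(D_1)+\ind(D_2)\le\ind(D)$.

\medskip\noindent The next lemma says that, for test functions below $|y|^{-(N-2)/2}$, each negative direction costs only a fixed constant in the stability inequality. It holds for any bounded potential $P$.

\begin{lem}\label{index}
There is $K=K(N)$ such that $Q(\phi)\ge-K\ind(D)$ whenever $\phi$ is Lipschitz, compactly supported in $D$, and satisfies $\phi(y)^2\le|y|^{2-N}$.
\end{lem}

\begin{pf}
Cover $\R^N$ by $\R^N\setminus\bar B_2$ and finitely many open unit balls centered in $\bar B_2$. Normalizing a subordinate partition of unity, we fix smooth functions $\chi_0,\dots,\chi_J$ with $\sum_j\chi_j^2=1$, where $\chi_0$ is supported in $\R^N\setminus\bar B_2$ and each of the others in one of the unit balls. The function $\sum_j|\nabla\chi_j|^2$ vanishes outside $B_3$ and is bounded by some $K_0=K_0(N)$. Set $K=9\omega K_0/2$.

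\medskip\noindent We argue by induction on $\ind(D)$. The case $\ind(D)=0$ holds by definition, so let $\ind(D)\ge1$. Call a radius $s$ stable if $\ind(D\cap B_s(q))=0$ for all $q\in\R^N$. Small radii are stable by Poincar\'e's inequality, and radii larger than the diameter of $D$ are not. Hence there are a stable radius $s$ and a point $p$ with $\ind(D\cap B_{2s}(p))\ge1$. It follows that
$$\ind\big(D\setminus\bar B_{2s}(p)\big)\le\ind(D)-1.$$
Put $\phi_j(y)=\chi_j(\frac{y-p}s)\phi(y)$. Then $Q(\phi_j)\ge0$ for $j\ge1$ because $s$ is stable, and $Q(\phi_0)\ge-K(\ind(D)-1)$ by the induction hypothesis. Expanding the squares, and using $\sum_j\chi_j^2=1$ and $\sum_j\chi_j\nabla\chi_j=0$, we get
$$\sum_jQ(\phi_j)-Q(\phi)=\frac1{s^2}\int\phi^2\sum_j\Big|(\nabla\chi_j)\Big(\frac{y-p}s\Big)\Big|^2\le\frac{K_0}{s^2}\int_{B_{3s}(p)}|y|^{2-N}\le\frac{K_0}{s^2}\int_{B_{3s}}|y|^{2-N}=K.$$
The last inequality holds because $|y|^{2-N}$ is radially nonincreasing. Therefore $Q(\phi)\ge-K\ind(D)$.
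\end{pf}

\noindent One test function now suffices to compare the two lemmas.

\begin{prop}\label{radius}
Assume (\ref{eqU}), (\ref{hyp}) and $\alpha>\alpha_N$. Then
$$\log R\le C\big(1+\ind(B_{3R})\big),\qquad C=C(N,\alpha,A).$$
\end{prop}

\begin{pf}
Apply Lemma \ref{index} in $D=B_{3R}$ to
$$\phi(y)=\min\big\{1,|y|^{-\frac{N-2}2}\big\}\,\min\big\{1,(2-|y|/R)^+\big\}.$$
This function is constant in $B_1$, equals $|y|^{-(N-2)/2}$ in $B_R\setminus B_1$, satisfies $|\nabla\phi|\le\frac N2R^{-N/2}$ in $B_{2R}\setminus B_R$, and vanishes elsewhere. Since $P\ge0$, and $P\le A$ in $B_1$, we have
$$\int|\nabla\phi|^2\le\omega\,\frac{(N-2)^2}4\log R+C,\qquad\int P\phi^2\ge\omega\Big(H-\frac A2\Big).$$
Consequently
\begin{equation}\label{upper}
H\le\frac{(N-2)^2}8\log R+C\big(1+\ind(B_{3R})\big).
\end{equation}
On the other hand,
$$\beta(N-2+\beta)>\frac{(N-2)^2}8\quad\Longleftrightarrow\quad\beta>\frac{N-2}{4+2\sqrt6}\quad\Longleftrightarrow\quad\alpha>\alpha_N.$$
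We may thus take $\gamma>(N-2)^2/8$ in Lemma \ref{lower}, and comparison with (\ref{upper}) gives the result.
\end{pf}

\subsection{Proof of compactness}

The boundary condition enters only through the following lemma.

\begin{lem}\label{boundary}
Let $u$ solve $(S)_\lam$ and attain its maximum at $x_0$. Set $\eps=1-u(x_0)$ and $d=\dist(x_0,\partial\Omega)$. Then, for some $\theta=\theta(\Omega)>0$,
$$\eps\Big(1+\|f\|_\infty\frac{\lam d^2}{\eps^3}\Big)\ge\theta.$$
\end{lem}

\begin{pf}
The ball $B=B_{2d}(x_0)$ contains a ball of radius $d$ centered on $\partial\Omega$. As $\Omega$ is smooth and bounded, $|B\setminus\Omega|\ge\theta|B|$ with $\theta=\theta(\Omega)>0$. Extend $u$ by zero and let
$$q(x)=\frac{\lam\|f\|_\infty}{2N\eps^2}\,|x-x_0|^2.$$
The continuous function $u+q$ is subharmonic in $\R^N$. Indeed, $\Delta(u+q)\ge0$ in $\Omega$, and at a point outside $\Omega$ the sub-mean value property follows from that of $q$, since $u\ge0$ vanishes there. Comparing the value of $u+q$ at $x_0$ with its mean on $B$, we obtain
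$$1-\eps\le(1-\theta)+\sup_Bq\le1-\theta+\frac{\lam\|f\|_\infty d^2}{\eps^2},$$
which is the claim.
\end{pf}

\begin{pf}[Proof (of Theorem \ref{main})]
With $x_0,\eps,d$ as in Lemma \ref{boundary}, define
$$\ell=\Big(\frac{\eps^3}\lam\Big)^{1/2},\qquad R=\frac d{3\ell},\qquad U(y)=\frac{1-u(x_0+\ell y)}\eps\quad(y\in B_{3R}).$$
That lemma reads $\eps(1+9\|f\|_\infty R^2)\ge\theta$. It is therefore enough to prove that $\log R\le C(1+m(u))$, and we may assume $R\ge1$.

\medskip\noindent The function $U$ solves (\ref{eqU}) with $F(y)=f(x_0+\ell y)$. Since $U\ge1$, we have $P\le\|f\|_\infty$. The change of variables turns $Q$ into a positive multiple of the quadratic form of $L_{u,\lam}$, so $\ind(B_{3R})\le m(u)$ by the min-max principle.

\medskip\noindent The mean of $\log F$ on $B_R$ equals the mean of $\log f$ on $B_{d/3}(x_0)$. By (\ref{assf}) we can fix $\delta>0$ such that $f\ge\delta$ within distance $2\delta$ of $\partial\Omega$. The mean is then at least $\log\delta$ if $d\le\delta$, and at least $-\|\log f\|_{L^1(\Omega)}/|B_{\delta/3}|$ if $d>\delta$. Thus (\ref{hyp}) holds with $\alpha=0$ and $A=A(\Omega,f)$. Since $\alpha_N<0$ for $N\le7$, Proposition \ref{radius} gives the required bound on $R$.
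\end{pf}

\begin{pf}[Proof (of Theorem A)]
A profile of the form (\ref{product}) is bounded, and $f\ge c\prod_i|x-p_i|^{\alpha_i}$ on $\bar\Omega$ for some $c>0$. The points $p_i$ are interior and $\log|x-p_i|$ is integrable, so (\ref{assf}) holds. The condition $\mu_{2,\lam_n}(u_n)\ge0$ means that $m(u_n)\le1$. By Theorem \ref{main},
$$\|u_n\|_\infty\le1-e^{-2C}\qquad\hbox{for all }n.$$
If $\nu_1>0$ denotes the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, it follows that
$$\mu_{1,\lam_n}(u_n)\ge\nu_1-2e^{6C}\|f\|_\infty\lam_n.$$
When the left side is negative for every $n$, we conclude that $\lam\ge\nu_1e^{-6C}/(2\|f\|_\infty)>0$.
\end{pf}

\section{Power-like profiles on the ball}

When the maximum point is a zero of $f$ of order $\alpha$, only the scale changes.

\medskip
\begin{pf}[Proof (of Theorem \ref{ball})]
Radial solutions are superharmonic, so they attain their maximum at the origin. For any solution with its maximum there, set
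$$\eps=1-u(0),\qquad\ell=\Big(\frac{\eps^3}\lam\Big)^{\frac1{2+\alpha}},\qquad R=\frac1{3\ell},\qquad U(y)=\frac{1-u(\ell y)}\eps.$$
Lemma \ref{boundary} gives $\eps\big(1+\|f\|_\infty(3R)^{2+\alpha}\big)\ge\theta$, so we may again assume $R\ge1$. The function $U\ge1$ solves (\ref{eqU}) with $F(y)=|y|^\alpha g(\ell y)$. The mean of $\log|y|$ on $B_R$ is $\log R-\frac1N$, so (\ref{hyp}) holds with $A$ depending only on $N$, $\alpha$ and the bounds for $g$. Proposition \ref{radius} yields $\log R\le C(1+m(u))$, and (\ref{estimate}) follows.
\end{pf}

\section{Appendix}

We finish with entire solutions, whose Morse index is by definition $\sup_R\ind(B_R)$ for the potential $P=|y|^\alpha U^{-3}$.

\medskip
\begin{pf}[Proof (of Theorem \ref{entire})]
The function $U/U(0)$ solves (\ref{eqU}) with $F=U(0)^{-3}|y|^\alpha$ and has the same potential $P$. Condition (\ref{hyp}) holds for all $R\ge1$, with $A$ independent of $R$. By Proposition \ref{radius}, $\ind(B_{3R})\ge C^{-1}\log R-1$, which tends to infinity with $R$.
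\end{pf}

\end{document}
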